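\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pairing}[2]{\langle #1\mathbin{|}#2\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
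\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\ox}{\otimes}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Tr}{Tr}

\title{Nash's embedding theorem and Levi-Civita connections\\ in noncommutative geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a noncommutative version of Nash's isometric embedding theorem and determine its range of validity. The spaces are $\theta$-deformations of compact manifolds with a free torus action, and the coefficients of the metric need not commute. Every strictly separable metric, together with its Levi-Civita connection, is induced by finitely many smooth coordinate functions. This covers all Riemannian metrics on all noncommutative two-tori. Conversely, a metric which is entangled, in the sense of quantum information theory, is conformal to one that cannot even be approximated by induced metrics. As a result, Nash's theorem holds for all metrics in dimension $n$ if and only if $n\le2$, or the algebra is commutative, or $n=3$ and $2\theta$ is integral.
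\end{abstract}

\section{Introduction}

Levi-Civita connections have entered noncommutative geometry by two routes. The intrinsic route starts from an inner product on vector fields or one-forms and solves for a compatible torsion-free connection, \cite{AW,BGM,MR,Ros}. Flamant, Mesland and Rennie \cite{FMR} showed that the intrinsic constructions agree on their common domain. The extrinsic route is Levi-Civita's own. It starts from elements $X_1,\dots,X_N$ of the algebra, defines the metric by
\begin{equation}
\label{eq:intro}
g_{ij}=\sum_{\nu=1}^N(\p_iX_\nu)^*(\p_jX_\nu)
\end{equation}
or by its symmetrisation, and obtains the connection by projecting the flat derivative. Versions of it are developed in \cite{ACH,ATN,CTZZ}. In the language of \cite{MR}, equation \eqref{eq:intro} provides a frame of exact one-forms, and frames of closed forms are used in \cite[Appendix A]{MR} to produce Hermitian torsion-free connections.

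For ordinary manifolds the two routes lead to the same geometries, by Nash's theorem \cite{Nash}. Our purpose is to decide whether this remains so when the coordinates do not commute. We work with the $\theta$-deformations $M_\theta$ of compact manifolds with a free torus action. They are the main examples in \cite{BGM,FMR}, and they include all noncommutative tori.

If the metric is invariant under the torus, it suffices to deform an equivariant classical embedding \cite{MS}. The metrics of Rosenberg \cite{Ros} and Arnlind--Wilson \cite{AW} are far more general, since their coefficients are noncommuting self-adjoint elements. Inserting a classical embedding into \eqref{eq:intro} is a standard source of examples \cite{CTZZ,SLRC}, but the deformed product changes the metric. We know of no earlier theorem which solves \eqref{eq:intro} for general prescribed metrics with noncentral coefficients.

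The answer depends on a distinction that has no commutative counterpart. Call a symmetric matrix over a $C^*$-algebra \emph{separable} if it is a limit of sums of matrices $(\xi_i\xi_j\,a)$ with $\xi\in\RR^n$ and $a\ge0$, and \emph{entangled} otherwise. Call it \emph{strictly separable} if it lies in the interior of the separable cone. Conformally flat metrics, diagonal metrics and metrics with commuting coefficients are strictly separable, and so is every metric in dimension two.

In Theorem \ref{thm:nash} we prove that every strictly separable metric on $M_\theta$ has the form \eqref{eq:intro}, with finitely many smooth $X_\nu$. The induced connection can be prescribed at the same time: it can be the Levi-Civita connection, or any other Hermitian torsion-free connection. We also solve the symmetrised equation with self-adjoint coordinates. On the noncommutative two-torus, $N$ can be taken independent of both $\theta$ and the metric (Theorem \ref{thm:surface}). If the flat ambient inner product is allowed to be indefinite, no hypothesis on the metric is needed (Corollary \ref{cor:indefinite}).

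Theorem \ref{thm:obstruction} is the converse. A metric is separable if and only if every metric conformal to it is a norm limit of induced metrics. The obstruction therefore has nothing to do with regularity or with the number of coordinates. Combining the two results, we show in Theorem \ref{thm:classification} that all Riemannian metrics on $M_\theta$ are induced exactly when
\[
\dim M\le 2,\qquad\text{or}\qquad \theta\text{ is integral},\qquad\text{or}\qquad \dim M=3\text{ and }2\theta\text{ is integral}.
\]
In every other case intrinsic noncommutative Riemannian geometry is strictly larger than the geometry induced from Euclidean space.

The existence proof follows Nash's division into an approximation by rapidly oscillating maps and a perturbation of a free map; see \cite{Pet} for a recent account. G\"unther \cite{Gun} reduced the second step to a contraction. We obtain a contraction by a paraproduct decomposition, in the spirit of H\"ormander \cite{Hor}, which needs only Fourier series and is insensitive to the deformation. The classical theorem is not used. The obstruction is related to compensated compactness \cite{Tar}, and to Terpstra's discovery of nonnegative biquadratic forms that are not sums of squares \cite{Ter}. The finite-dimensional facts about separability that we need are known \cite{UPB,Hil,HHH,PH,KCKL,Wor}.

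Section \ref{sec:background} fixes the setting. Section \ref{sec:torus} contains the analysis on noncommutative tori, and Section \ref{sec:main} proves the main theorems. Appendix \ref{sec:separable} collects the results on separable matrices. Throughout, $\RE a=\frac12(a+a^*)$ and $\IM a=\frac1{2i}(a-a^*)$.

\section{Background}
\label{sec:background}

\subsection{Metrics on isospectral deformations}

Let $M$ be a closed connected $n$-manifold with a free action of $\T^r=(\RR/2\pi\Z)^r$, and put $B=M/\T^r$. Let $\theta$ be a real skew-symmetric $r\times r$ matrix, regarded as a bilinear form on $\Z^r$. The $*$-algebra $\A=C^\infty(M_\theta)$ of \cite{CL} is the Fr\'echet space $C^\infty(M)$ with complex conjugation. The product of homogeneous functions of weights $p,p'\in\Z^r$ is $e^{\pi i\theta(p,p')}$ times their pointwise product. The subalgebra $C^\infty(B)$ is central.

For $M=\T^r$ we write $U^p=e^{ip\cdot x}$, so that $U^pU^{p'}=e^{\pi i\theta(p,p')}U^{p+p'}$ and $(U^p)^*=U^{-p}$. The $C^*$-completion is denoted by $A_\theta$, and its canonical faithful tracial state by $\tau$. In general, restriction to the orbit over $b\in B$, with a chosen origin, is a $*$-homomorphism $\A\to A_\theta$, $a\mapsto a_b$. We give $\A$ the $C^*$-norm $\|a\|=\sup_b\|a_b\|$ and the associated order. We use the standard fact that $\A$ and its matrix algebras are closed under inversion and under smooth functional calculus of self-adjoint elements.

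The invariant real vector fields on $M$ form a Lie algebra $\fg$ of Hermitian derivations of $\A$. The right module of vector fields is $\X=\fg\ox_{C^\infty(B,\RR)}\A$. A \emph{chart} identifies the part of $M$ over an open subset of $B$ equivariantly with an open subset $V\times\T^r$ of $\T^n$. Over a chart, $\A$ coincides with the algebra of the noncommutative torus $\T^n_{0\oplus\theta}$, and the coordinate fields $\p_1,\dots,\p_n$ are a local basis of $\fg$.

For a unital $*$-algebra $A$, let $\Sym_n(A)$ be the real vector space of matrices over $A$ with $g_{ij}=g_{ji}=g_{ij}^*$. For $\xi\in\RR^n$ and $a\in A$ we write $a\,\xi\xi^T$ for the matrix $(\xi_i\xi_ja)$.

\begin{definition}
A \emph{pseudo-Riemannian metric} on $M_\theta$ is a smooth real symmetric two-tensor $g$ on $M$ such that $g_b=(g(\p_i,\p_j)_b)\in\Sym_n(A_\theta)$ is invertible in $M_n(A_\theta)$ for all $b\in B$. It is \emph{Riemannian} if in addition each $g_b$ is positive. Its inner product on $\X$ is
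\[
\pairing{\p\ox a}{\p'\ox a'}=a^*g(\p,\p')a'.
\]
The metrics $ege$, with $e\in\A$ positive and invertible, are said to be \emph{conformal} to $g$.
\end{definition}

These data are real metric calculi in the sense of \cite{AW}, and the inner products are strongly non-degenerate in the sense of \cite{FMR}. On tori the Riemannian metrics are those of \cite{Ros}. Invariant metrics give the centred Hermitian differential calculi of \cite[Section 4.7]{FMR}.

\begin{definition}
Let $A$ be a unital $C^*$-algebra. An element $g\in\Sym_n(A)$ is \emph{separable} if it is a norm limit of finite sums of matrices $a\,\xi\xi^T$ with $a\ge0$ and $\xi\in\RR^n$. It is \emph{strictly separable} if $g-\delta1$ is separable for some $\delta>0$. A metric on $M_\theta$ is (strictly) separable if every $g_b$ is, and \emph{entangled} if it is not separable.
\end{definition}

Neither notion depends on the chart or on the origin of the orbit.

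\begin{example}
By Lemmas \ref{lem:sep-basic} and \ref{lem:sep-small}, a Riemannian metric is strictly separable if each $g_b$ is diagonal, or if each $g_b$ has commuting entries, or if $n\le 2$. Strict separability is preserved by sums, by conformal changes, and by perturbations that are small in norm.
\end{example}

\subsection{Intrinsic and induced connections}

An affine connection is a family of $\C$-linear maps $\nabla_\p:\X\to\X$, real linear in $\p\in\fg$, with $\nabla_\p(Za)=(\nabla_\p Z)a+Z\,\p a$. It is \emph{Hermitian}, respectively \emph{torsion-free}, if
\[
\p\pairing{Y}{Z}=\pairing{\nabla_\p Y}{Z}+\pairing{Y}{\nabla_\p Z},\qquad\text{respectively}\qquad \nabla_\p\p'-\nabla_{\p'}\p=[\p,\p'].
\]
By a \emph{cubic form} we mean a smooth real totally symmetric three-tensor on $M$. The next lemma is the usual Koszul argument, compare \cite{AW,Ros}.

\begin{lemma}
\label{lem:koszul}
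Let $g$ be a pseudo-Riemannian metric. The formula $S(\p,\p',\p'')=\IM\pairing{\p}{\nabla_{\p'}\p''}$ defines a bijection from Hermitian torsion-free connections to cubic forms.
\end{lemma}

\begin{proof}
The imaginary parts of the two conditions say that $S$ is symmetric in its outer arguments and in its last two arguments. It is $C^\infty(B,\RR)$-linear in the first argument, so it is a cubic form. The real parts of the two conditions are equivalent to
\[
2\RE\pairing{\p}{\nabla_{\p'}\p''}=\p'g(\p'',\p)+\p''g(\p',\p)-\p g(\p',\p'')+g([\p',\p''],\p)-g([\p',\p],\p'')-g([\p'',\p],\p').
\]
Thus $S$ determines $\nabla$. Conversely, half the right-hand side plus $iS$ is tensorial in $\p$, and so defines $\nabla_{\p'}\p''\in\X$ because $g$ is invertible. It satisfies the Leibniz rule over $C^\infty(B,\RR)$ in $\p''$, hence extends to a connection on $\X$, which is Hermitian and torsion-free.
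\end{proof}

The \emph{Levi-Civita connection} is the one with $S=0$. This is the reality condition of \cite{AW,Ros}.

On $\A^N$ we use the inner product $\pairing{X}{Y}=\sum_\nu X_\nu^*Y_\nu$, and derivations act componentwise. We write $X\oplus Y$ for the concatenation of two vectors.

\begin{definition}
A vector $X\in\A^N$ \emph{induces} the metric $g$ if $g(\p,\p')=\pairing{\p X}{\p'X}$ for all $\p,\p'\in\fg$. It is an \emph{embedding} if its components generate a dense $*$-subalgebra of $\A$.
\end{definition}

If $X$ induces $g$, the module map $\dee X:\X\to\A^N$, $\p\ox a\mapsto(\p X)a$, is isometric. Equivalently, the exact one-forms $\dee X_\nu$ are a frame. The \emph{induced connection} is the corresponding Grassmann connection,
\[
\pairing{Y}{\nabla^X_\p Z}=\pairing{\dee X(Y)}{\p(\dee X(Z))}.
\]
It is Hermitian by the Leibniz rule, and torsion-free because $\p\p'X-\p'\p X=[\p,\p']X$. Its cubic form is
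\begin{equation}
\label{eq:SX}
S_X(\p,\p',\p'')=\IM\pairing{\p X}{\p'\p''X}.
\end{equation}
So $\nabla^X$ need not be the Levi-Civita connection, and we shall have to prescribe $S_X$ along with the metric. Both are additive under concatenation.

\section{Prescribing inner products of derivatives on tori}
\label{sec:torus}

In this section $\A=C^\infty(\T^n_\theta)$. With $\langle p\rangle=1+|p|$, its topology is given by the norms
\[
\Big\|\sum_pa_pU^p\Big\|_s=\sum_p\langle p\rangle^s|a_p|,\qquad s=0,1,2,\dots,
\]
which dominate the $C^*$-norm. The norm of a vector is the sum of the norms of its components.

To treat self-adjoint coordinates at the same time, we let $a\star b$ denote either the ordinary product $ab$ or the Jordan product $\frac12(ab+ba)$. We put $\pairing{X}{Y}_\star=\sum_\nu X_\nu^*\star Y_\nu$. In both cases this pairing is Hermitian and obeys the Leibniz rule.

\subsection{Gram families}

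\begin{definition}
For $d\ge1$ let $\cJ^d$ be the Fr\'echet space of families $H=(H_{\alpha,\beta})$ in $\A$, indexed by pairs of multi-indices of order $|\alpha|+|\beta|\le d$, such that
\begin{equation}
\label{eq:leibniz}
\p_iH_{\alpha,\beta}=H_{\alpha+e_i,\beta}+H_{\alpha,\beta+e_i}\qquad\text{whenever }|\alpha|+|\beta|<d.
\end{equation}
Put $(H^\dag)_{\alpha,\beta}=(H_{\beta,\alpha})^*$, and call $H$ \emph{Hermitian} if $H=H^\dag$. The \emph{Gram family} of $X,Y\in\A^N$ is
\[
\cG(X,Y)=\big(\pairing{\p^\alpha X}{\p^\beta Y}_\star\big)\in\cJ^d,\qquad \cG(X)=\cG(X,X).
\]
\end{definition}

We have $\cG(X,Y)^\dag=\cG(Y,X)$ and $\cG(X\oplus Y)=\cG(X)+\cG(Y)$. By \eqref{eq:leibniz} and induction on $|\beta|$, an element of $\cJ^d$ is determined by its entries $H_{\alpha,0}$.

\begin{lemma}
\label{lem:HgS}
The formulae $g_{ij}=H_{e_i,e_j}$ and $S_{lij}=\IM H_{e_l,e_i+e_j}$ give a real linear bijection from the Hermitian $H\in\cJ^3$ whose entries of order at most one vanish, to the pairs consisting of $g\in\Sym_n(\A)$ and a cubic form $S$. We write $H[g,S]$ for its inverse.
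\end{lemma}

\begin{proof}
Equation \eqref{eq:leibniz} at $(0,e_j)$ reads $H_{0,e_i+e_j}=-g_{ij}$. So $g$ is symmetric, and its entries are self-adjoint. Put $\Gamma_{lij}=H_{e_l,e_i+e_j}$, which is symmetric in $i,j$. Equation \eqref{eq:leibniz} at $(e_l,e_j)$ reads $\p_ig_{lj}=\Gamma_{jil}^*+\Gamma_{lij}$. This holds if and only if $S$ is totally symmetric and
\[
\Gamma_{lij}=\tfrac12(\p_ig_{lj}+\p_jg_{li}-\p_lg_{ij})+iS_{lij}.
\]
Equation \eqref{eq:leibniz} at $(0,e_i+e_j)$ then reads
\[
H_{0,e_i+e_j+e_l}=-\tfrac12(\p_ig_{jl}+\p_jg_{il}+\p_lg_{ij})-iS_{lij},
\]
and the right-hand side is symmetric in $i,j,l$. The remaining entries and nontrivial equations are the adjoints of these.
\end{proof}

\subsection{Perturbing a free map}

Fix $d\ge1$ and put $T=(3nd)^n$. Let $F=\{-dT,\dots,dT\}^n$ and
\[
E=(U^m)_{m\in F}\in\A^F.
\]
The set $F$ does not depend on $\theta$. The entries of $\cG(E)$ are the scalars $\sum_{m\in F}(-im)^\alpha(im)^\beta$. Those of odd order vanish, $\pairing{E}{E}_\star=|F|$, and $\pairing{\p_iE}{\p_jE}_\star=c_d\delta_{ij}$ with $c_d>0$.

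\begin{lemma}
\label{lem:inverse}
There is a continuous linear map $\cR:\cJ^d\to\A^F$ with $\cG(E,\cR H)=H$. If $H_{\alpha,0}=\sum_kh_{\alpha,k}U^k$, then
\begin{equation}
\label{eq:R}
(\cR H)_m=\sum_ky_{m,k}U^{m+k},\qquad \sum_{m\in F}|y_{m,k}|\le C\sum_{|\alpha|\le d}|h_{\alpha,k}|,
\end{equation}
where $C$ depends only on $n$ and $d$.
\end{lemma}

\begin{proof}
We have $U^{-m}\star U^{m+k}=\kappa(m,k)U^k$, where $\kappa(m,k)$ is $e^{-\pi i\theta(m,k)}$ or $\cos(\pi\theta(m,k))$. Since it is enough to match the entries $(\alpha,0)$, we must solve, for each $k\in\Z^n$,
\begin{equation}
\label{eq:vandermonde}
\sum_{m\in F}(-im)^\alpha\kappa(m,k)\,y_{m,k}=h_{\alpha,k},\qquad|\alpha|\le d.
\end{equation}
By Dirichlet's approximation theorem there is $t=t(k)\in\{1,\dots,T\}$ such that each $t\theta(e_i,k)$ is within $1/(3nd)$ of an integer. Then $|\kappa(m,k)|\ge\frac12$ on the grid $F_t=t\{0,\dots,d\}^n\subset F$. No nonzero polynomial of degree at most $d$ vanishes on $F_t$, so the matrix $((-im)^\alpha)_{|\alpha|\le d,\,m\in F_t}$ has a right inverse. Fix one for each of the finitely many $t$. This gives a solution of \eqref{eq:vandermonde} supported on $F_{t(k)}$ which satisfies \eqref{eq:R}.
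\end{proof}

\begin{proposition}
\label{prop:perturb}
There are $\varepsilon_0,C>0$ with the following property. If $H\in\cJ^d$ is Hermitian and $|H|:=\sum_\alpha\|H_{\alpha,0}\|_d\le\varepsilon_0$, then there is $Y\in\A^F$ with $\|Y\|_d\le C|H|$ and
\[
\cG(E+Y)=\cG(E)+H.
\]
\end{proposition}

\begin{proof}
We split the quadratic term in such a way that $\cR$ only sees derivatives of the factor of lower frequency. Write $Y^{[p]}$ for the homogeneous component of $Y\in\A^F$ of weight $p$. Let $w(p,p')$ be $1$, $\frac12$ or $0$ according as $|p|<|p'|$, $|p|=|p'|$ or $|p|>|p'|$, and define
\[
\Pi(Y,Z)=\sum_{p,p'}w(p,p')\,\cG(Y^{[p]},Z^{[p']})\in\cJ^d.
\]
Since $w(p,p')+w(p',p)=1$, we have $\Pi(Y,Y)+\Pi(Y,Y)^\dag=\cG(Y)$. Suppose that $Y\in\A^F$ satisfies
\begin{equation}
\label{eq:fixed}
Y=\tfrac12\cR H-\cR\,\Pi(Y,Y).
\end{equation}
Then $\cG(E,Y)+\Pi(Y,Y)=\frac12H$. Adding the adjoint equation gives $\cG(E+Y)-\cG(E)=H$. So it remains to solve \eqref{eq:fixed}.

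Let $|p|\le|p'|$. The entry $(\alpha,0)$ of $\cG(Y^{[p]},Z^{[p']})$ is a multiple of $U^{p'-p}$, with coefficient at most $\langle p\rangle^d\|Y^{[p]}\|_0\|Z^{[p']}\|_0$ in modulus. By \eqref{eq:R}, the image of this family under $\cR$ has frequencies $p'-p+m$ with $m\in F$. For $s\ge1$ the binomial theorem gives
\[
\langle p'-p+m\rangle^s\le\langle p'\rangle^s+C'_s\langle p\rangle\langle p'\rangle^{s-1}\le(1+C'_s)\langle p'\rangle^s.
\]
Summing over $p,p'$ we obtain
\begin{align}
\|\cR\,\Pi(Y,Z)\|_s&\le C_s\|Y\|_d\|Z\|_s,\label{eq:tame1}\\
\|\cR\,\Pi(Y,Z)\|_s&\le C_*\|Y\|_d\|Z\|_s+C_s\|Y\|_{d+1}\|Z\|_{s-1},\label{eq:tame2}
\end{align}
where $C_*$ is independent of $s$.

Put $K=\max(C_*,C_d,C_{d+1})$. By \eqref{eq:R} we have $\|\cR H\|_d\le C|H|$, and we choose $\varepsilon_0$ so that $\|\cR H\|_d\le1/(4K)$. Define smooth vectors by $Y^{(0)}=0$ and $Y^{(j+1)}=\frac12\cR H-\cR\,\Pi(Y^{(j)},Y^{(j)})$. By \eqref{eq:tame1} with $s=d$ and induction,
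\[
\|Y^{(j)}\|_d\le\|\cR H\|_d,\qquad\|Y^{(j+1)}-Y^{(j)}\|_d\le\tfrac12\|Y^{(j)}-Y^{(j-1)}\|_d.
\]
So the sequence is Cauchy for $\|\cdot\|_d$. Next, \eqref{eq:tame1} and \eqref{eq:tame2} give
\begin{align*}
\|Y^{(j+1)}\|_{d+1}&\le\|\cR H\|_{d+1}+\tfrac14\|Y^{(j)}\|_{d+1},\\
\|Y^{(j+1)}\|_s&\le\|\cR H\|_s+\tfrac14\|Y^{(j)}\|_s+C_s\|Y^{(j)}\|_{s-1}^2,\qquad s\ge d+2.
\end{align*}
By induction on $s$ the sequence is bounded in every norm. It therefore converges in $\A^F$, and its limit solves \eqref{eq:fixed}.
\end{proof}

\subsection{Oscillating coordinates}

By recurrence in a compact group, there is a sequence of integers $\lambda\to\infty$ along which $\lambda\theta\to0$ modulo integer matrices. All limits in $\lambda$ are taken along such a sequence. For $\xi\in\Z^n$ the automorphisms $\Ad U^{\lambda\xi}$ are isometric for every $\|\cdot\|_s$, and they converge pointwise to the identity of $\A$.

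\begin{lemma}
\label{lem:twist}
Let $a=a^*\in\A$ and $\xi\in\Z^n$.
\begin{enumerate}
\item $H[0,a^2\xi^{\ox3}]$ is a limit in $\cJ^3$ of Gram families of elements of $\A$.
\item For some cubic form $S'$, the family $H[a^2\xi\xi^T,S']$ is a limit of Gram families of elements of $\A^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=U^{\lambda\xi}a$, so that $\p^\alpha x=U^{\lambda\xi}a_\alpha$ with $a_\alpha=(\p+i\lambda\xi)^\alpha a$. For the ordinary and the Jordan product respectively,
\[
\cG(x)_{\alpha,\beta}=a_\alpha^*a_\beta,\qquad\cG(x)_{\alpha,\beta}=\tfrac12\big(a_\alpha^*a_\beta+\Ad U^{\lambda\xi}(a_\beta a_\alpha^*)\big).
\]
Both $a_\alpha^*a_\beta$ and $a_\beta a_\alpha^*$ are polynomials in $\lambda$ with coefficients in $\A$. They have degree at most $|\alpha|+|\beta|$, and the coefficient in that degree is $(-i)^{|\alpha|}i^{|\beta|}\xi^{\alpha+\beta}a^2$. Hence $\cG(\lambda^{-3/2}x)$ converges. The limit vanishes in order at most two, and its entry $(e_l,e_i+e_j)$ is $i\xi_l\xi_i\xi_ja^2$. This proves 1.

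For 2, let $x'=U^{-\lambda\xi}a$ for the ordinary product and $x'=x^*$ for the Jordan product. In the first case $\cG(x')$ is obtained from $\cG(x)$ by changing the sign of $\lambda$. In the second case $\cG(x')_{\alpha,\beta}=(\cG(x)_{\alpha,\beta})^*$. The terms in $\lambda^3$ are imaginary multiples of self-adjoint elements, so in both cases they cancel in $\cG(x)+\cG(x')$. Hence the Gram family of $(x\oplus x')/(\sqrt2\lambda)$ converges. The limit is Hermitian, vanishes in order at most one, and has $\xi_i\xi_ja^2$ as its entry $(e_i,e_j)$. Now apply Lemma \ref{lem:HgS}.
\end{proof}

\begin{proposition}
\label{prop:torus}
Let $g=\delta1+\sum_{j=1}^Ja_j^2\,\xi_j\xi_j^T$ with $\delta>0$, $a_j=a_j^*\in\A$ and $\xi_j\in\Z^n$. Let $S$ be a cubic form and $\varepsilon>0$. Then there is $X\in\A^N$ with
\[
\pairing{X}{X}_\star=\varepsilon^2,\qquad\pairing{X}{\p_iX}_\star=0,\qquad\pairing{\p_iX}{\p_jX}_\star=g_{ij},\qquad\IM\pairing{\p_lX}{\p_i\p_jX}_\star=S_{lij}.
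\]
Here $N\le2J+N_n$, where $N_n$ depends only on $n$.
\end{proposition}

\begin{proof}
Take $d=3$, choose $t>0$ with $t^2c_3<\delta$ and $t^2|F|<\varepsilon^2$, and put $g'=g-t^2c_31$. This is a sum of $J+n$ matrices $a^2\xi\xi^T$. By part 2 of Lemma \ref{lem:twist}, some $H[g',S']$ is a limit of Gram families of vectors of length $2(J+n)$.

The real symmetric three-tensors on $\RR^n$ have a basis of cubes $\xi^{\ox3}$ with $\xi\in\Z^n$. For self-adjoint $u\in\A$ we have
\[
u\,\xi^{\ox3}=(1+u/4)^2\xi^{\ox3}+(1-u/4)^2(-\xi)^{\ox3}.
\]
So by part 1 of the lemma, $H[0,S-S']$ is a limit of Gram families of vectors whose length depends only on $n$. Concatenating, we find vectors $X^{(\lambda)}$ with $\cG(X^{(\lambda)})\to H[g',S]$.

For large $\lambda$, Proposition \ref{prop:perturb} applies to $H=t^{-2}\big(H[g',S]-\cG(X^{(\lambda)})\big)$. It gives $Y$ with
\[
\cG\big(X^{(\lambda)}\oplus t(E+Y)\big)=H[g',S]+t^2\cG(E).
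\]
Appending the constant coordinate $(\varepsilon^2-t^2|F|)^{1/2}$ yields $X$.
\end{proof}

\section{Relating intrinsic and induced geometry}
\label{sec:main}

We return to a general $M$, with $\A=C^\infty(M_\theta)$.

\subsection{Existence of isometric embeddings}

The first two equations in Proposition \ref{prop:torus} allow us to patch local solutions together.

\begin{theorem}
\label{thm:nash}
Let $g$ be a strictly separable Riemannian metric on $M_\theta$.
\begin{enumerate}
\item For every Hermitian torsion-free connection $\nabla$, in particular for the Levi-Civita connection, there are $N$ and an embedding $X\in\A^N$ which induces $g$ and has $\nabla^X=\nabla$.
\item There is an embedding $X\in\A^N$, for some $N$, with self-adjoint components and
\[
g(\p,\p')=\frac12\sum_\nu\big(\p X_\nu\,\p'X_\nu+\p'X_\nu\,\p X_\nu\big),\qquad\p,\p'\in\fg.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
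Let $S$ be a cubic form. For either product $\star$ we construct an embedding $X$ with
\begin{equation}
\label{eq:goal}
\pairing{\p X}{\p'X}_\star=g(\p,\p'),\qquad\IM\pairing{\p X}{\p'\p''X}_\star=S(\p,\p',\p'').
\end{equation}
For the ordinary product this proves 1, by Lemma \ref{lem:koszul} and \eqref{eq:SX}. For the Jordan product, the real part of the first equation is statement 2 for the coordinates $\RE X_\nu$, $\IM X_\nu$. Note that once $\pairing{\p X}{\p'X}_\star$ is self-adjoint, both left-hand sides in \eqref{eq:goal} are $C^\infty(B,\RR)$-multilinear. They can then be computed on the coordinate fields of any chart.

First we dispose of the requirement that $X$ be an embedding. Finite sums of homogeneous functions are dense in $C^\infty(M)$. So there is a finite family $\Phi$ of homogeneous functions, closed under conjugation, which embeds the manifold $M$. We may assume it contains $1$. Deformed monomials in $\Phi$ are unimodular multiples of the undeformed ones, so $\Phi$ generates a dense subalgebra of $\A$. Elements of opposite weights multiply pointwise. Hence $g_\Phi(\p,\p')=\pairing{\p\Phi}{\p'\Phi}_\star$ is a real symmetric tensor, and $\pairing{\p\Phi}{\p'\p''\Phi}_\star$ is real. By Lemma \ref{lem:sep-basic} and compactness of $B$, the metric $g-t^2g_\Phi$ is strictly separable for small $t>0$. If $X$ solves \eqref{eq:goal} for this metric, then $X\oplus t\Phi$ is an embedding which solves it for $g$. It is therefore enough to solve \eqref{eq:goal}.

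For $b\in B$ choose a chart around $b$, and a cutoff $0\le\chi\le1$ on $B$ supported in the chart and equal to $1$ near $b$. Regard $g_b$ as a matrix on $\T^n_{0\oplus\theta}$ which is independent of the first $n-r$ variables. If the support of $\chi$ is small, then $\chi g+(1-\chi)g_b$ is close in norm to $g_b$, and so is strictly separable over $A_{0\oplus\theta}$. Choose finitely many such charts, with cutoffs $\chi_\mu$ and matrices $g^\mu$, such that the interiors of the sets $\{\chi_\mu=1\}$ cover $B$. Choose real functions $\rho_\mu\in C^\infty(B)$ supported in these interiors with $\sum_\mu\rho_\mu^2=1$, and put $\gamma=\sum_\mu\dee\rho_\mu\ox\dee\rho_\mu$.

Fix $\varepsilon>0$ so small that every $g^\mu-\varepsilon^2\chi_\mu\gamma$ is strictly separable. By part 3 of Lemma \ref{lem:sep-basic}, Proposition \ref{prop:torus} applies to this matrix and the cubic form $\chi_\mu S$. We obtain vectors $X^\mu$ which, near the support of $\rho_\mu$, satisfy
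\begin{gather*}
\pairing{X^\mu}{X^\mu}_\star=\varepsilon^2,\qquad\pairing{X^\mu}{\p X^\mu}_\star=0,\\
\pairing{\p X^\mu}{\p'X^\mu}_\star=(g-\varepsilon^2\gamma)(\p,\p'),\qquad\IM\pairing{\p X^\mu}{\p'\p''X^\mu}_\star=S(\p,\p',\p'').
\end{gather*}
Put $X=\bigoplus_\mu\rho_\mu X^\mu$, extended by zero. Since the $\rho_\mu$ are central,
\[
\pairing{\p X}{\p'X}_\star=\sum_\mu\Big(\rho_\mu^2\,(g-\varepsilon^2\gamma)(\p,\p')+\varepsilon^2\,\p\rho_\mu\,\p'\rho_\mu\Big)=g(\p,\p').
\]
Now expand $\pairing{\p(\rho_\mu X^\mu)}{\p'\p''(\rho_\mu X^\mu)}_\star$. One term is $\rho_\mu^2\pairing{\p X^\mu}{\p'\p''X^\mu}_\star$. Every other term is a real central function times a pairing with at most two derivatives of $X^\mu$. These pairings are self-adjoint, because $\pairing{X^\mu}{\p'\p''X^\mu}_\star=-\pairing{\p'X^\mu}{\p''X^\mu}_\star$. Taking imaginary parts and summing over $\mu$ gives the second equation in \eqref{eq:goal}.
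\end{proof}

\begin{remark}
In \cite[Section 4.5]{FMR} and \cite{MR}, the Levi-Civita connection is a Grassmann connection plus a correction built from the exterior derivatives of a generating set. Theorem \ref{thm:nash} supplies a frame for which no correction is needed, without assuming the metric to be central. The curvature is then given by the Gauss equation. Indeed $\mathrm{II}(\p,Z)=\p(\dee X(Z))-\dee X(\nabla_\p Z)$ is orthogonal to $\dee X(\X)$, so that
\[
\pairing{Y}{\nabla_\p\nabla_{\p'}Z}=\pairing{\dee X(Y)}{\p\p'(\dee X(Z))}+\pairing{\mathrm{II}(\p,Y)}{\mathrm{II}(\p',Z)},
\]
and hence $\pairing{Y}{R(\p,\p')Z}=\pairing{\mathrm{II}(\p,Y)}{\mathrm{II}(\p',Z)}-\pairing{\mathrm{II}(\p',Y)}{\mathrm{II}(\p,Z)}$.
\end{remark}

Induced metrics and connections are defined in the same way for an indefinite inner product $\sum_\nu\pm X_\nu^*Y_\nu$ on $\A^N$. The following is the analogue of the pseudo-Riemannian embedding theorem \cite{Gre}.

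\begin{corollary}
\label{cor:indefinite}
Every pseudo-Riemannian metric on $M_\theta$, together with any Hermitian torsion-free connection, is induced by an embedding for such an indefinite inner product.
\end{corollary}

\begin{proof}
Let $S$ be the cubic form of the connection. If $G$ is a large multiple of an invariant Riemannian metric, both $G$ and $g+G$ are strictly separable by Lemma \ref{lem:sep-basic}. Apply Theorem \ref{thm:nash} to $(g+G,S)$ for the positive coordinates, and to $(G,0)$ for the negative ones.
\end{proof}

\subsection{Entanglement as an obstruction}

From now on $\pairing{\cdot}{\cdot}$ and $\cG$ refer to the ordinary product.

\begin{definition}
For $X\in\A^N$ put $g_X(\p,\p')=\RE\pairing{\p X}{\p'X}$. A metric $g$ is \emph{approximable} if there are $X^{(j)}\in\A^{N_j}$ such that $g_{X^{(j)}}(\p,\p')\to g(\p,\p')$ in the $C^*$-norm for all $\p,\p'\in\fg$.
\end{definition}

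A metric with an embedding of either kind in Theorem \ref{thm:nash} is approximable. By smoothing and truncation, so is a metric induced by coordinates of class $C^1$, or by infinitely many coordinates with a norm convergent sum.

We need a form of G\aa rding's inequality. For $q\in\Sym_n(A)$ and $\xi\in\RR^n$ write $q(\xi)=\sum_{i,j}\xi_i\xi_jq_{ij}$.

\begin{lemma}
\label{lem:garding}
Let $q\in\Sym_n(C^\infty(\T^n_\theta))$ have trigonometric polynomials as entries, and suppose that $q(\xi)\ge0$ for all $\xi\in\RR^n$. For every $\eta>0$ there is $C_\eta$ such that, for all $x\in C^\infty(\T^n_\theta)$,
\[
\sum_{i,j}\tau\big(q_{ij}\,(\p_ix)^*\p_jx\big)\ge-\eta\sum_i\tau\big((\p_ix)^*\p_ix\big)-C_\eta\,\tau(x^*x).
\]
\end{lemma}

\begin{proof}
For $x=\sum_px_pU^p$ the left-hand side is the real number
\begin{equation}
\label{eq:Q}
\sum_{i,j}\sum_{p,p'}p_ip'_j\;\overline{x_p}\,x_{p'}\,\tau(q_{ij}U^{-p}U^{p'}).
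\end{equation}
Only pairs with $|p-p'|\le K$ contribute, where $K$ depends on $q$. For an integer $L> K$ let $Q=\{-L,\dots,L\}^n$, and put $x^z=\sum_{p\in z+Q}x_pU^p$ for $z\in\Z^n$. The number $|Q|^{-1}\sum_z\tau\big(q(z)(x^z)^*x^z\big)$ is nonnegative. It is given by \eqref{eq:Q} with $p_ip'_j$ replaced by
\[
w_{ij}(p,p')=|Q|^{-1}\sum_{z\in(p+Q)\cap(p'+Q)}z_iz_j.
\]
For $|p-p'|\le K$ this sum has $(1-O(1/L))|Q|$ terms, each equal to $p_ip'_j+O(L|p|+L^2)$. Hence
\[
|w_{ij}(p,p')-p_ip'_j|\le C\big(|p|^2/L+L^3\big),
\]
with $C$ independent of $L$. Using $2|x_p||x_{p'}|\le|x_p|^2+|x_{p'}|^2$, we see that \eqref{eq:Q} is at least $-C'\sum_p(|p|^2/L+L^3)|x_p|^2$. Take $L$ large.
\end{proof}

\begin{theorem}
\label{thm:obstruction}
A Riemannian metric $g$ on $M_\theta$ is separable if and only if every metric conformal to $g$ is approximable.
\end{theorem}

\begin{proof}
Suppose $g$ is separable and let $G$ be an invariant Riemannian metric. For positive invertible $e$ and $\delta>0$, the metric $ege+\delta G$ is strictly separable, and so is induced by Theorem \ref{thm:nash}. Thus $ege$ is approximable.

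Now suppose that all $ege$ are approximable but some $g_b$ is not separable. By Lemma \ref{lem:sep-small} the algebra $A_\theta$ is not commutative, and in particular $r\ge1$. We shall show that a concentrated conformal factor forces the coordinates to high frequencies, where Lemma \ref{lem:garding} detects the entanglement.

Take a chart around $b$, and let $q$ be given by Lemma \ref{lem:witness} for $g_b$. We regard $q$ as a matrix on $\T^n_{0\oplus\theta}$ independent of the first $n-r$ variables. After scaling $q$, there is a nonzero cutoff $0\le\chi\le1$ on $B$, supported in the chart, with
\begin{equation}
\label{eq:negative}
\sum_{i,j}\tau\big(q_{ij}(g_{ij})_{b'}\big)\le-1\qquad\text{for all }b'\text{ in the support of }\chi.
\end{equation}
Choose an invariant Riemannian metric $G$ on $M$ which is the standard flat metric of the chart over the support of $\chi$. Integration against its volume form is a positive trace $\int$ on $\A$, and $\int a^*a'$ is the usual $L^2$ inner product. By a partition of unity on $B$ there are finitely many $D_l\in\fg$ with $|\dee u|_G^2=\sum_l|D_lu|^2$ for all functions $u$. Fix $C_0$ with $\sum_lg(D_l,D_l)\le C_0-1$.

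\emph{Step 1.} We claim that for every $\eta>0$ there is $C_\eta$ such that every positive $e\in\A$ satisfies
\begin{equation}
\label{eq:necessary}
\sum_{i,j}\int\chi^2q_{ij}\,e\,g_{ij}\,e\ \ge\ -\eta\int e^2-C_\eta\Big(\int e\Big)^2.
\end{equation}
By continuity we may assume that $e$ is invertible. Let $X$ run through a sequence with $g_X\to ege$. Subtracting constants, assume $\int X=0$. Since $e$ is invertible, eventually $\sum_l\pairing{D_lX}{D_lX}\le C_0e^2$, and in particular $\|\dee X\|_{L^2}^2\le C_0\int e^2$. For $y\in\A$, the Cauchy--Schwarz inequality gives
\[
\sum_\nu\Big|\int(D_lX_\nu)\,y\Big|^2\le\int e^{-1/2}\pairing{D_lX}{D_lX}e^{-1/2}\cdot\int y^*ey\le C_0\|y\|^2\Big(\int e\Big)^2.
\]
If $\phi$ is a real eigenfunction of the Laplacian of $G$ with eigenvalue $\omega>0$, then $\omega\int X_\nu\phi=\sum_l\int(D_lX_\nu)(D_l\phi)$. We apply the last estimate with $y=D_l\phi$ to the finitely many members of an orthonormal eigenbasis with $0<\omega\le\Omega$. The others contribute at most $\Omega^{-1}\|\dee X\|_{L^2}^2$ to $\|X\|_{L^2}^2$. Hence
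\begin{equation}
\label{eq:low}
\|X\|_{L^2}^2\le\frac{C_0}{\Omega}\int e^2+C_\Omega\Big(\int e\Big)^2,
\end{equation}
with $C_\Omega$ independent of $e$, $X$ and $N$.

Next apply Lemma \ref{lem:garding} to each $\chi X_\nu$ and sum over $\nu$. The terms in which $\chi$ is differentiated are bounded by a constant times $\|X\|_{L^2}\|\dee X\|_{L^2}+\|X\|_{L^2}^2$. Since $q$ is symmetric, we find for every $\eta'>0$ a constant $C'$, independent of $X$ and $N$, with
\[
\sum_{i,j}\int\chi^2q_{ij}\,(g_X)_{ij}\ge-\eta'\|\dee X\|_{L^2}^2-C'\|X\|_{L^2}^2.
\]
Choose $\eta'=\eta/(2C_0)$ and then $\Omega=2C_0C'/\eta$. Inserting \eqref{eq:low} and passing to the limit proves \eqref{eq:necessary}.

\emph{Step 2.} Let $f(z)=\sum_kf_kz^k$ be a nonnegative trigonometric polynomial on the circle with $\sum_k|f_k|^2=1$. Multiples of Fej\'er kernels show that its mean $f_0$ can be arbitrarily small. Let $m\to\infty$ in $\Z^r$ in such a way that $\Ad U^m$ tends to the identity pointwise. For $x,y\in A_\theta$ we have
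\[
\tau(xU^{km}yU^{k'm})=\tau\big(x\Ad U^{km}(y)\,U^{(k+k')m}\big)\longrightarrow\delta_{k+k',0}\,\tau(xy),
\]
because the Fourier coefficients of $xy$ tend to zero. Therefore $\tau\big(xf(U^m)yf(U^m)\big)\to\tau(xy)$.

Take $e=\chi f(U^m)$ in \eqref{eq:necessary}. Then $\int e^2=\int\chi^2$ and $\int e=f_0\int\chi$. By dominated convergence over $B$ and \eqref{eq:negative}, the left-hand side converges to a number at most $-\int\chi^4$. Thus
\[
\int\chi^4\le\eta\int\chi^2+C_\eta f_0^2\Big(\int\chi\Big)^2.
\]
This is false if first $\eta$ and then $f_0$ are small enough.
\end{proof}

\subsection{The range of validity of Nash's theorem}

\begin{theorem}
\label{thm:classification}
For a closed connected $n$-manifold $M$ with a free torus action, the following are equivalent.
\begin{enumerate}
\item Every Riemannian metric on $M_\theta$, together with its Levi-Civita connection, is induced by an embedding.
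\item Every Riemannian metric on $M_\theta$ has a self-adjoint embedding as in part 2 of Theorem \ref{thm:nash}.
\item Every Riemannian metric on $M_\theta$ is approximable.
\item Either $n\le2$, or $\theta$ has integer entries, or $n=3$ and $2\theta$ has integer entries.
\end{enumerate}
\end{theorem}

\begin{proof}
If 4 holds, every Riemannian metric is strictly separable by Proposition \ref{prop:entangled}. So 1 and 2 follow from Theorem \ref{thm:nash}, and each of them implies 3.

If 4 fails, Proposition \ref{prop:entangled} gives a positive invertible $\sigma\in\Sym_n(A_\theta)$ with smooth entries which is not separable. Take an invariant Riemannian metric $G$, and a cutoff $0\le\chi\le1$ supported in a chart with $\chi(b)=1$. Then $\chi\sigma+(1-\chi)G$ is an entangled Riemannian metric. By Theorem \ref{thm:obstruction}, statement 3 fails.
\end{proof}

\subsection{Noncommutative tori}

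We end with two refinements for $\A=C^\infty(\T^n_\theta)$. Theorem \ref{thm:obstruction} concerns whole conformal classes, and the first refinement is a criterion for a single metric. For $X\in\A^N$ let $h_X$ be the Hermitian matrix $(\pairing{\p_iX}{\p_jX})$.

\begin{proposition}
\label{prop:criterion}
For a Riemannian metric $g$ on $\T^n_\theta$ the following are equivalent.
\begin{enumerate}
\item For every $\delta>0$, the metric $g+\delta1$ and its Levi-Civita connection are induced by an embedding.
\item $\varphi(g)\ge0$ for every continuous real linear functional $\varphi$ on the Hermitian part of $M_n(\A)$ such that $\varphi(h_x)\ge0$ for all $x\in\A$.
\end{enumerate}
\end{proposition}

\begin{proof}
That 1 implies 2 follows by letting $\delta\to0$. Assume 2. By the Hahn--Banach theorem there is a sequence of vectors $X$ with $h=g-h_X\to0$ in $M_n(\A)$. The skew-adjoint elements $\omega_{ij}=h_{ij}-h_{ji}$ equal $\p_i\beta_j-\p_j\beta_i$, where $\beta_j=-\pairing{X}{\p_jX}$. Put $\zeta_j=\Delta^{-1}\sum_i\p_i\omega_{ij}$, where $\Delta=\sum_i\p_i^2$ is inverted on elements of trace zero. Then $\zeta_j$ is skew-adjoint, tends to zero, and satisfies $\p_i\zeta_j-\p_j\zeta_i=\omega_{ij}$. The entries
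\[
H_{0,0}=0,\qquad H_{0,e_j}=\zeta_j,\qquad H_{e_i,e_j}=h_{ij},\qquad H_{0,e_i+e_j}=\p_i\zeta_j-h_{ij}
\]
and their adjoints therefore define a Hermitian $H\in\cJ^2$ which tends to zero.

Fix $t>0$ with $t^2c_2<\delta$. Far enough along the sequence, Proposition \ref{prop:perturb} with $d=2$ applies to $t^{-2}H$, and $X'=X\oplus t(E+Y)$ induces $g+t^2c_21$. Concatenate $X'$ with an embedding which induces $(\delta-t^2c_2)1$ and has cubic form $-S_{X'}$, as provided by Theorem \ref{thm:nash}.
\end{proof}

The second refinement bounds the number of coordinates in dimension two.

\begin{theorem}
\label{thm:surface}
There is an absolute constant $N$ such that, for every $\theta$, every Riemannian metric on $\T^2_\theta$, together with any Hermitian torsion-free connection, is induced by an embedding in $\A^N$.
\end{theorem}

\begin{proof}
As in the proof of Theorem \ref{thm:nash}, small multiples of $1$ and the $U^{\pm e_i}$ take care of the embedding property. So we only have to realise a given metric $g$ and cubic form $S$. Choose $\delta>0$ with $g-\delta1$ positive and invertible. By \eqref{eq:schur},
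\[
g-\delta1=w\begin{pmatrix}1&u\\u&u^2\end{pmatrix}w+a^2e_2e_2^T
\]
with self-adjoint $w,u,a\in\A$. Choose finitely many smooth real functions $f_j$ with $\sum_jf_j^2=1$ on the spectrum of $u$ and $f_jf_k=0$ for $|j-k|\ge2$, each supported in a short interval around a rational number $t_j$. Put $\xi_j=(1,t_j)$ and $y_j=f_j(u)w$. If the intervals are short enough, $\sum_jy_j^*y_j\,\xi_j\xi_j^T$ is as close in norm as we wish to the first term above.

The number of terms here is not bounded, but we can carry them on two coordinates. Let $\lambda\to\infty$ with $\lambda\xi_j\in\Z^2$ and $\Ad U^{\lambda\xi_j}\to\mathrm{id}$ for all $j$, and put
\[
x=\lambda^{-1}\Big(\sum_{j\text{ even}}U^{\lambda\xi_j}y_j\Big)\oplus\lambda^{-1}\Big(\sum_{j\text{ odd}}U^{\lambda\xi_j}y_j\Big).
\]
For $j\ne k$ of the same parity we have $y_j^*y_k=0$. With $m=\lambda(\xi_k-\xi_j)$, the element $y_j^*U^my_k=y_j^*\Ad U^m(y_k)\,U^m$ is therefore $o(1)$ for $\|\cdot\|_0$ and $o(\lambda)$ for $\|\cdot\|_1$. Terms of $\p_ix$ in which a $y_j$ is differentiated carry a factor $\lambda^{-1}$. Expanding, we obtain
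\[
\|\pairing{x}{x}\|_1\to0,\qquad\|\pairing{\p_ix}{x}\|_1\to0,\qquad h_x\to\sum_jy_j^*y_j\,\xi_j\xi_j^T\ \text{ in norm}.
\]

Fix a small $t>0$ and apply Proposition \ref{prop:perturb} with $d=1$ to $H=-t^{-2}\cG(x)$. For large $\lambda$ we get $Y$, with $\|Y\|_1\to0$, such that $x'=x\oplus t(E+Y)$ has $\pairing{x'}{x'}$ constant and $\pairing{x'}{\p_ix'}=0$. By Lemma \ref{lem:HgS}, apart from the constant entry $(0,0)$, the Gram family of $x'$ in $\cJ^3$ is $H[g',S']$ for some $g'\in\Sym_2(\A)$ and some cubic form $S'$. Moreover $g'\to\sum_jy_j^*y_j\,\xi_j\xi_j^T+t^2c_11$ in norm.

With short intervals, small $t$ and large $\lambda$, it follows that
\[
g-g'=\tfrac\delta21+a^2e_2e_2^T+\tfrac\delta2(1+f),\qquad f\in\Sym_2(\A),\quad\|f_{ij}\|<\tfrac12.
\]
By \eqref{eq:identity}, Proposition \ref{prop:torus} applies to $g-g'$ and $S-S'$ with $J=5$. Concatenating the result with $x'$ finishes the proof, since the length of $x'$ is an absolute constant.
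\end{proof}

\begin{remark}
For $n\ge3$ our construction gives no bound on $N$ that is independent of the metric. We also leave open the exact embeddability of metrics that are separable but not strictly separable, and the case of torus actions that are not free.
\end{remark}

\appendix
\section{Separable matrices over $C^*$-algebras}
\label{sec:separable}

Here $A$ is a unital $C^*$-algebra. The separable matrices form a closed convex cone in $\Sym_n(A)$. Positive linear maps, applied entrywise, preserve separability.

\begin{lemma}
\label{lem:sep-basic}
\begin{enumerate}
\item The strictly separable matrices form the interior of the separable cone.
\item They are preserved by $g\mapsto w^*gw$, for invertible $w\in A$ and for $w\in GL_n(\RR)$.
\item If $A=A_\theta$ and $g$ is strictly separable with smooth entries, then $g=\delta1+\sum_ja_j^2\xi_j\xi_j^T$ is a finite sum with $\delta>0$, $\xi_j\in\Z^n$ and smooth self-adjoint $a_j$.
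\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in\Sym_n(A)$ we have
\begin{equation}
\label{eq:identity}
1+f=\sum_i\Big(\frac1n+f_{ii}\Big)e_ie_i^T+\sum_{i<j}\sum_\pm\frac12\Big(\frac1n\pm f_{ij}\Big)(e_i\pm e_j)(e_i\pm e_j)^T.
\end{equation}
The coefficients are positive and invertible when all $\|f_{ij}\|<1/n$. So $1$ is an interior point of the separable cone, which proves 1. The maps in 2 are linear homeomorphisms which map the cone onto itself, so they preserve its interior.

For 3, suppose $g-2\delta1$ is separable. Approximate it in norm by a finite sum $g'$ of matrices $a^2\xi\xi^T$ with $a$ smooth and self-adjoint and $\xi$ rational. After rescaling $a$ we may take $\xi\in\Z^n$. Then $g=\delta1+g'+\delta(1+f)$ with $f$ smooth and small. Apply \eqref{eq:identity}, whose coefficients have smooth square roots.
\end{proof}

For matrix algebras, the case $n=2$ of the next lemma is due to Kraus, Cirac, Karnas and Lewenstein \cite{KCKL}.

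\begin{lemma}
\label{lem:sep-small}
A positive invertible $g\in\Sym_n(A)$ is strictly separable if it is diagonal, or its entries commute, or $n\le2$.
\end{lemma}

\begin{proof}
The hypotheses pass to $g-\delta1$ for small $\delta$, so it suffices to prove separability. The diagonal case is clear. A positive matrix in $\Sym_n(A)$ with commuting entries is a continuous function from a compact space to the real positive semidefinite matrices. It is separable by a partition of unity. For $n=2$ put $w=g_{11}^{1/2}$ and $u=w^{-1}g_{12}w^{-1}$. The Schur complement $g_{22}-g_{12}g_{11}^{-1}g_{12}$ is positive and invertible, with square root $a$, and
\begin{equation}
\label{eq:schur}
g=w\begin{pmatrix}1&u\\u&u^2\end{pmatrix}w+a^2e_2e_2^T.
\end{equation}
The middle matrix is positive and has commuting entries.
\end{proof}

\begin{lemma}
\label{lem:witness}
If $g\in\Sym_n(A_\theta)$ is not separable, there is $q\in\Sym_n(A_\theta)$, with trigonometric polynomials as entries, such that $q(\xi)\ge0$ for all $\xi\in\RR^n$ and $\sum_{i,j}\tau(q_{ij}g_{ij})<0$.
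\end{lemma}

\begin{proof}
The Hahn--Banach theorem gives a bounded real functional which is nonnegative on the separable cone and negative at $g$. Fej\'er means are positive maps of $A_\theta$ converging pointwise to the identity, so composing with a suitable one preserves both properties. The functional then depends on finitely many Fourier coefficients, and has the form $h\mapsto\sum\tau(q_{ij}h_{ij})$. Finally $\tau(q(\xi)a)\ge0$ for all $a\ge0$, and so $q(\xi)\ge0$ because $\tau$ is faithful.
\end{proof}

The next two examples are the Pyramid state of \cite{UPB} and a real form of P.~Horodecki's state \cite{PH}. Hildebrand \cite{Hil} has studied systematically the sizes of matrices for which positivity implies separability.

\begin{lemma}
\label{lem:examples}
There is a positive element of $\Sym_n(M_k(\C))$ which is not separable if $n\ge3$ and $k=3$, and also if $n\ge4$ and $k=2$.
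\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, a separable element of $\Sym_n(M_k(\C))$ is a finite sum of matrices $\xi\xi^T\ox vv^*$. If it is nonzero, its range contains a nonzero vector $\xi\ox v$ with $\xi$ real. We give nonzero positive matrices whose range contains no such vector. Padding by zeros reduces us to $(n,k)=(3,3)$ and $(4,2)$.

For $j\in\Z/5$ let $v_j\in\RR^3$ be the unit vector in the direction $\big(\cos\frac{2\pi j}5,\sin\frac{2\pi j}5,(\cos\frac\pi5)^{1/2}\big)$. Then $v_j\perp v_{j\pm2}$, and any three of the $v_j$ are linearly independent. The five vectors $v_j\ox v_{2j}$ are orthonormal, so $\sigma=1-\sum_jv_jv_j^T\ox v_{2j}v_{2j}^T\in\Sym_3(M_3(\C))$ is a nonzero projection. Each factor of a nonzero $\xi\ox v$ is orthogonal to at most two of the $v_j$. Hence $\xi\ox v$ is not in the range of $\sigma$.

For the second example, use a unitary change of basis of $\C^4$ to identify $\RR^4$ with the set of $\xi=(\xi_0,\dots,\xi_3)$ such that $\xi_{3-j}=\overline{\xi_j}$. Transposition becomes reflection in the antidiagonal. Let $L\xi=(0,\xi_0,\xi_1,\xi_2)$ and $y=(\sqrt2,0,0,1)$, and put
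\[
\sigma=\begin{pmatrix}1&L^*\\L&LL^*+yy^*\end{pmatrix}.
\]
This matrix is positive and each block is invariant under the reflection, so $\sigma\in\Sym_4(M_2(\C))$. Its range consists of the vectors $(z,Lz+ty)$ with $z\in\C^4$ and $t\in\C$. Suppose it contains $(\alpha\xi,\beta\xi)\ne0$ with $\xi$ real. If $\alpha=0$ then $\xi$ is a multiple of $y$, contradicting $|\xi_0|=|\xi_3|$. So let $\alpha=1$. Then
\[
\beta\xi_0=\sqrt2\,t,\qquad\beta\xi_1=\xi_0,\qquad\beta\xi_2=\xi_1,\qquad\beta\xi_3=\xi_2+t.
\]
If $\xi_1=0$ then $\xi=0$. So $\xi_1\ne0$, and the third equation gives $|\beta|=1$. The conjugate of the second equation now gives $\beta\xi_3=\xi_2$. Hence $t=0$, so $\xi_0=0$ and $\xi_1=0$, a contradiction.
\end{proof}

We use the following consequence of Woronowicz's theorem \cite{Wor}, proved in \cite{HHH}: a positive element of $M_3(\C)\ox M_2(\C)$ with positive partial transpose is a finite sum of tensor products of positive matrices.

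\begin{proposition}
\label{prop:entangled}
Let $\theta$ be a real skew-symmetric $r\times r$ matrix and $n\ge r$. If $n\le2$, or $\theta$ is integral, or $n=3$ and $2\theta$ is integral, then every positive invertible element of $\Sym_n(A_\theta)$ is strictly separable. In all other cases there is a positive invertible element with smooth entries which is not separable.
\end{proposition}

\begin{proof}
The algebra $A_\theta$ is commutative exactly when $\theta$ is integral, so the first two cases follow from Lemma \ref{lem:sep-small}.

Let $n=3$ and let $2\theta$ be integral. Modulo $2$, the form $2\theta$ is alternating on a space of dimension at most three, so it has rank at most two. Thus $A_\theta$ is spanned over its centre by at most four monomials, and an irreducible representation $\pi$ has dimension $k\le2$. Let $\pi_x$, $x\in\T^r$, be its translates. Checking on monomials gives $\tau=k^{-1}\int\Tr\circ\,\pi_x\,\dee x$. Let $g\in\Sym_3(A_\theta)$ be positive. Each $\pi_x(g)$ is positive and equal to its partial transpose, so it is a sum of terms $P\ox P'$ with $P\in M_3(\C)$ and $P'\in M_k(\C)$ positive. Averaging with the partial transpose makes each $P$ real. Hence $\sum\Tr\pi_x(q_{ij}g_{ij})\ge0$ whenever $q(\xi)\ge0$ for all real $\xi$. Integrating over $x$ and using Lemma \ref{lem:witness}, we see that $g$ is separable. For invertible $g$, apply this to $g-\delta1$.

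In the remaining cases, either $n\ge4$ and $\theta$ is not integral, or $n=3$ and $2\theta$ is not integral. Put $k=2$ and $k=3$ respectively. Taking determinants in the commutation relations shows that $A_\theta$ has no nonzero representation of dimension less than $k$. Let $v_1,\dots,v_k$ be orthonormal vectors in an irreducible representation $\pi$. By Kadison's transitivity theorem there are $x_a\in A_\theta$ with $\pi(x_a)v_c=\delta_{ac}v_1$. The maps
\[
\phi:M_k(\C)\to A_\theta,\quad\phi(m)=\sum_{a,c}m_{ac}x_a^*x_c,\qquad\qquad\psi:A_\theta\to M_k(\C),\quad\psi(y)=\big(\langle v_a,\pi(y)v_c\rangle\big)
\]
are completely positive, and $\psi\circ\phi$ is the identity. With $\sigma$ from Lemma \ref{lem:examples}, the matrix $\phi(\sigma)\in\Sym_n(A_\theta)$ is therefore positive and not separable. Since the separable cone is closed, we may add a small multiple of $1$ and then approximate by a matrix in $\Sym_n(A_\theta)$ with smooth entries.
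\end{proof}

\end{document}
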